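# Exact Limits of Error Model Approximations in Quantum Network Simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum network simulations often replace the true noise by its Pauli twirl. Recent examples show that the state obtained for a given sequence of measurement outcomes can then differ strongly from the prediction. In this work, we determine the largest possible discrepancies, for arbitrary two-qubit input states and any number of protocol steps. For DEJMPS purification, we find the exact worst-case fidelity compatible with a given twirled model. Convergence for all outcome sequences is guaranteed precisely above the fidelity $\cos^2(\pi/8)\approx0.854$, whereas twirling predicts $1/2$. For entanglement swapping, we find the exact range of conditional fidelities, including faulty Bell measurements. We also show that the shortest chain of links with infidelity $\varepsilon$ that can deliver a separable state has length $(1+o(1))\ln(1/\varepsilon)/(4\sqrt\varepsilon)$, at which twirling still predicts an almost perfect Bell pair. For nested repeaters with weak local noise, twirling underestimates the infidelity to leading order by at most a factor of four at any distance, and this factor is optimal.

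## I. Introduction

Long-distance entanglement is built from short, noisy links by entanglement purification and entanglement swapping [1, 2]. Protocols and hardware for this task are largely assessed by classical simulation [3]. To keep such simulations efficient, the noise is commonly replaced by its Pauli twirling approximation (PTA) [4], which discards all coherences between Bell states.

Freund, Miguel-Ramiro, Wallnöfer and Dür [5] recently showed that this replacement can be misleading. With coherent over-rotations, the output of purification, swapping and repeater chains depends on the individual measurement outcomes, and the deviations from the PTA accumulate. Their analysis concerns selected noise channels and is mostly numerical beyond a single step. It leaves open how wrong an approximation can be when the true noise is unknown, and when its predictions can be trusted.

In this work, we answer these questions for the same three protocols. We optimize over all noise compatible with the simplified model and over all outcome sequences. Each bound comes with an example that attains it, exactly or asymptotically.

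We discuss earlier work in Sec. II and define the noise models in Sec. III. The results are stated in Sec. IV, and we conclude in Sec. V. All proofs are given in the appendices.

## II. Relation to previous work

For swapping, the closest work is that of Davies, Avis and Wehner [7]. They prove that twirling the links leaves the outcome-averaged fidelity unchanged. For individual outcomes, they treat two links, each a mixture of a Bell state with weight $p$ and an arbitrary state. They obtain a tight upper bound, an analytical lower bound that is not tight, and a stronger lower bound from a semidefinite program. We treat unrestricted links ($p=0$) and find both extremes exactly, for any chain length and arbitrary faulty measurements. Post-selected chains of the special class of X states are studied in Ref. [9].

Carignan-Dugas, Wallman and Emerson [8] showed that a composition of channels with process fidelities $\cos^2\theta_k$ has fidelity at least $\cos^2\sum_k\theta_k$, provided $\sum_k\theta_k\le\pi/2$. This covers chains whose links are Choi states of trace-preserving maps, all oriented in the same direction. General links, such as a Bell pair damped on both qubits, also bias the outcome probabilities, and their argument does not control the resulting normalization. We prove that the inequality survives this post-selection for qubits, and that it fails in every higher dimension.

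For purification, the outcome-averaged DEJMPS protocol [6] converges whenever the initial fidelity exceeds $1/2$ [10]. Keeping only one outcome gives the entrywise squaring map of Ref. [11], whose iteration can be chaotic [12]. Related protocols have been analyzed for general input states [13] and for noisy gates [14]. Reference [5] derives the two branches of one DEJMPS step. We are not aware of an earlier determination of the worst branch after several rounds, or of the threshold for convergence of all branches.

## III. Noise models

### A. States and their twirls

Let $|\Psi_{0,0}\rangle=(|00\rangle+|11\rangle)/\sqrt2$ and $|\Psi_{i,j}\rangle=(\mathbb 1\otimes X^iZ^j)|\Psi_{0,0}\rangle$. Every two-qubit vector can be written as
$$|A\rangle=(A\otimes\mathbb 1)|\Psi_{0,0}\rangle$$
with a $2\times2$ matrix $A$. The matrices $(\sigma_0,\sigma_x,\sigma_y,\sigma_z)=(\mathbb 1,X,Y,Z)$ give the Bell basis up to phases.

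The PTA of a state $\rho$ retains only its *Bell weights* $\lambda_\mu=\langle\sigma_\mu|\rho|\sigma_\mu\rangle$. We define the *angle* $\theta\in[0,\pi/2]$ and, for $\lambda_0>0$, the *error amplitudes* $v$ by
$$F=\lambda_0=\cos^2\theta,\qquad v=\frac{1}{\sqrt{\lambda_0}}\big(\sqrt{\lambda_x},\sqrt{\lambda_y},\sqrt{\lambda_z}\big).\tag{1}$$
Thus $|v|=\tan\theta$, and a state has the same angle and amplitudes as its PTA. Different input pairs are always assumed to be independent.

### B. Operational noise

As in Ref. [5], a noisy operation consists of a single-qubit channel on each participating qubit, followed by the perfect operation. We allow arbitrary channels, which may differ between locations. The angle and amplitudes of a channel are those of its Choi state. Bounds that involve only angles therefore apply equally to amplitude damping and to its fidelity-matched reset approximation.

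In Sec. IV B we also allow a Bell measurement to be an arbitrary POVM. The element $M$ that reports the outcome $(i,j)$ has the angle defined by
$$\cos^2\theta=\langle\Psi_{i,j}|M|\Psi_{i,j}\rangle/\operatorname{tr}M .$$
This includes correlated two-qubit noise and readout errors.

### C. Outcome records

A *record* $s$ is the list of all measurement outcomes in a successful run. We consider only records of nonzero probability. The fidelity of the output conditioned on $s$, after the usual Pauli corrections, is $F_s=\cos^2\theta_s$. When all states and channels are twirled, every record has the same fidelity $F_{\rm PTA}$.

## IV. Results

### A. Entanglement purification

A DEJMPS step succeeds on the outcomes 00 and 11. We consider $k$ rounds acting on $2^k$ pairs, so that a record contains $2^k-1$ such outcomes. Operations are perfect in this subsection, and operational noise is added in Sec. IV C. The worst record is governed by the map
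$$T(x,y,z)=\frac{1}{1-y^2}\,\big(x^2+z^2,\;2xz,\;2y\big).\tag{2}$$

**Result 1.** *Fix Bell weights with amplitudes $v$, and suppose that the $y$ components of $v,T(v),\dots,T^{k-1}(v)$ are smaller than 1. The minimum fidelity after $k$ rounds, over all input pairs with these weights and all records, is*
$$\min F_s=\frac{1}{1+|T^k(v)|^2}.\tag{3}$$
*It is attained by identical pure inputs when all outcomes are 00.*

The worst case can thus be computed from the data of the twirled model alone. For the weights $(0.7,0.1,0.1,0.1)$ used in Ref. [5], the PTA predicts an increase to $25/34$ after one round. Equation (3) gives $1/2$ after one round and $1/3$ after two.

The long-time behavior of $T$ determines the threshold. Let $\tau=\tan(\pi/8)=\sqrt2-1$.

**Result 2.** *Let the input pairs have common Bell weights with fidelity $F=\cos^2\theta>\cos^2(\pi/8)$, and put $r=\tan\theta/\tau<1$. After $k$ rounds, every record satisfies*
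$$1-F_s\le 3\,r^{\,2^{\lfloor k/2\rfloor+1}}.\tag{4}$$
*The threshold is optimal. For each $F\in(1/2,\cos^2(\pi/8))$ there is an input state with $F_{\rm PTA}\to1$ for which the record with all outcomes 00 has $F_s\to0$. At the threshold itself, this record can remain at $F_s=1/2$.*

Between the two thresholds, a sequence of successful purification steps can therefore converge to a Bell state orthogonal to the predicted one. Results 1 and 2 are proved in Appendix A.

### B. Entanglement swapping

We next consider $N$ links joined by $N-1$ Bell measurements. For a given record, let $\Theta$ be the sum of the angles of all links and of all POVM elements that occurred. Let $\theta_{\max}$ be the largest of these angles.

**Result 3.** *For arbitrary two-qubit links and measurements, every record satisfies*
$$\max\{0,\,2\theta_{\max}-\Theta\}\le\theta_s\le\min\{\Theta,\,\pi/2\}.\tag{5}$$
*For any prescribed angles, every value in this interval is attained by unitary errors.*

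*Suppose further that the measurements are perfect and that all links have the same prescribed Bell weights, with angle $\theta\le\pi/(2N)$. Whatever these weights are, the smallest possible $F_s$ is $\cos^2(N\theta)$. For even $N$, the possible values of $F_s$ fill the interval $[\cos^2(N\theta),1]$.*

The accumulation of over-rotations found in Ref. [5] is thus the fastest possible loss of fidelity. No non-unital noise or faulty measurement with the same angles does worse. For $\theta=\pi/(2N)$, a record can have $F_s=0$ although
$$F_{\rm PTA}\ge\cos^{2N}\theta\ge1-\frac{\pi^2}{4N}.$$

An accumulated rotation does not reduce entanglement, and it can be undone if it is known. We now show that the entanglement itself can also be lost much earlier than predicted. Let $N_{\rm sep}(\varepsilon)$ be the smallest $N$ for which some chain with link fidelities at least $1-\varepsilon$ and perfect Bell measurements has a record with a separable output.

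**Result 4.** *As $\varepsilon\to0$,*
$$N_{\rm sep}(\varepsilon)=(1+o(1))\,\frac{\ln(1/\varepsilon)}{4\sqrt\varepsilon}.\tag{6}$$
*This length is attained asymptotically by identical links.*

The twirled chain has $F_{\rm PTA}\ge1-N\varepsilon$ and remains entangled for all $N<1/(2\varepsilon)$. At the length (6), its predicted negativity tends to that of a perfect Bell pair, while the true negativity is zero. No local correction can remove this discrepancy.

With complete, perfect Bell measurements, the average of $F_s$ equals $F_{\rm PTA}$ [7]. The bad records are then rare whenever $F_{\rm PTA}$ is close to 1. This changes for an analyzer that heralds only two Bell states, as is standard in linear optics [15]. For such an analyzer, suitable links produce the fidelity $\cos^2(N\theta)$, or the separable state of Result 4, in *every* heralded run. Results 3 and 4 and this last statement are proved in Appendix B.

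### C. Repeater chain

We now combine both protocols. Every qubit undergoes an arbitrary channel of angle at most $\eta$ before each Bell measurement or DEJMPS step in which it takes part. We begin with the setting of Ref. [5], where each of $N$ links is purified once and the links are then swapped.

**Result 5.** *Let the $2N$ initial pairs have angle at most $\theta$, and let $\Theta=2N\theta+(6N-2)\eta\le\pi/2$. The minimum of $F_s$ over all such states, channels and records is $\cos^2\Theta$.*

A single purification step therefore does not stop the coherent accumulation. Nested purification [1] does. We form a pair of level $\ell$ by two DEJMPS rounds on four pairs, each obtained by swapping two pairs of level $\ell-1$. A pair of level $\ell$ spans $2^\ell$ elementary links.

**Result 6.** *There are absolute constants $\theta_*,C>0$ with the following property. Let $\eta\le\theta_*$, and let the elementary pairs have angle at most $\theta_0\le\theta_*$. Then every record at every level $\ell\ge1$ satisfies*
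$$\theta_s\le5\eta+2^{-\ell}\theta_0 .\tag{7}$$
*If moreover $2^{-\ell}\theta_0\le\eta$, then*
$$1-F_s\le4\,(1-F_{\rm PTA})+C\eta^3 .\tag{8}$$
*The factor 4 cannot be reduced. The same statements hold for iterated purification, with the swaps omitted.*

It also follows that Result 2 is stable. For fixed Bell weights with $F>\cos^2(\pi/8)$ and sufficiently small $\eta$, every record of the noisy DEJMPS protocol eventually has infidelity $O(\eta^2)$. The proofs are in Appendix C.

## V. Conclusion

We have turned the discrepancies observed in Ref. [5] into sharp statements about general noise. If every outcome sequence must succeed, the purification threshold is $\cos^2(\pi/8)$ instead of $1/2$. The length up to which swapping is guaranteed to deliver entanglement scales as $\varepsilon^{-1/2}\ln(1/\varepsilon)$ instead of $\varepsilon^{-1}$. In a nested repeater with weak noise, the PTA underestimates the infidelity to leading order by at most a factor of four. All these bounds use only quantities that a twirled simulation already contains.

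Our results concern extreme records and do not give the full distribution of $F_s$. We have also not optimized the constants $\theta_*$ and $C$. The exact gate-noise threshold for all records, correlations between links, and multipartite protocols remain open.

## Appendix A: Entanglement purification

Inequalities, products and powers of triples are taken componentwise. The map $T$ is defined on nonnegative triples with $y<1$, and it is monotone there.

### 1. A single DEJMPS step

Consider pure inputs $|A\rangle$ and $|B\rangle$, with $A=\sum_\mu a_\mu\sigma_\mu$ and $B=\sum_\mu b_\mu\sigma_\mu$. The protocol first applies $V\otimes V^\dagger$ to each pair, where $V=e^{-i\pi X/4}$. This maps $A$ to
$$\tilde A=VAV^\dagger=a_0\mathbb 1+a_xX-a_zY+a_yZ,$$
and likewise $B$ to $\tilde B$.

The bilateral CNOT maps $|ij\rangle|kl\rangle$ to $|ij\rangle|k\oplus i,\,l\oplus j\rangle$. Up to a constant factor, the outcome 00 therefore leaves the entrywise product $\tilde A\circ\tilde B$, and the outcome 11 leaves $\tilde A\circ(X\tilde BX)$. The nonzero entrywise products of Pauli matrices are
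$$\mathbb 1\circ\mathbb 1=Z\circ Z=\mathbb 1,\quad \mathbb 1\circ Z=Z,\quad X\circ X=-Y\circ Y=X,\quad X\circ Y=Y .$$
With the upper sign for 00 and the lower sign for 11, the output coefficients are
$$\begin{aligned}c_0&=a_0b_0\pm a_yb_y, &\qquad c_x&=a_xb_x\mp a_zb_z,\\ c_y&=-(a_zb_x\pm a_xb_z), & c_z&=a_yb_0\pm a_0b_y .\end{aligned}\tag{A1}$$
This is the branch formula of Ref. [5], written for state vectors.

A mixed state has a purification $\sum_\mu|\sigma_\mu\rangle\otimes a_\mu$, where the $a_\mu$ are now vectors with $\|a_\mu\|^2=\lambda_\mu$. By linearity, Eq. (A1) holds for these vectors, with products read as tensor products. Rescale so that $\|a_0\|=\|b_0\|=1$. For inputs with amplitudes $(x_1,y_1,z_1)$ and $(x_2,y_2,z_2)$, the triangle inequality gives, for both outcomes,
$$\begin{aligned}\|c_0\|&\ge1-y_1y_2, &\qquad \|c_x\|&\le x_1x_2+z_1z_2,\\ \|c_y\|&\le z_1x_2+x_1z_2, & \|c_z\|&\le y_1+y_2 .\end{aligned}\tag{A2}$$

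### 2. Proof of Result 1

Suppose that both inputs of a step have amplitudes at most $w$, with $w_y<1$. By Eq. (A2), the output has amplitudes at most $T(w)$. Conditioned on their records, the two inputs of each step are independent. By induction, every record after $k$ rounds has amplitudes at most $T^k(v)$. Hence $F_s\ge1/(1+|T^k(v)|^2)$.

For equality, take identical inputs with coefficients $(1,x,iy,iz)$, where $x,y,z$ are real. On the outcome 00, Eq. (A1) gives
$$(c_0,c_x,c_y,c_z)=(1-y^2,\;x^2+z^2,\;-2ixz,\;2iy).$$
After rescaling, this has the same form as the input, and its amplitudes are exactly $T(|x|,|y|,|z|)$. Starting from $(x,y,z)=v$ proves Eq. (3). ∎

### 3. Bounded orbits

**Lemma 1.** *If $v\ge0$ and $|v|\le\tau$, then $T^k(v)$ is defined and satisfies $T^k(v)\le(1,\tau,1)$ for all $k\ge0$.*

*Proof.* All decimals below are exact rational numbers. We use the curve
$$\gamma(u)=\big(1-u,\;0.3u,\;0.3u(1+0.4u)\big),\qquad 0\le u\le0.58,$$
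which lies below $(1,\tau,1)$.

*Step 1: reduction to the curve.* Write $v=(x,y,z)$ and put $m=(\tau^2-y^2)/(1-y^2)\in[0,\tau^2]$. Since $2xz\le x^2+z^2\le\tau^2-y^2$, the first two components of $T(v)$ are at most $m$. Using $1=2\tau+\tau^2$ and $\tau<3/7$, we also have
$$1-\frac{10m}{3}-\frac{2y}{1-y^2}=\frac{(\tau-y)\left[2-\frac73(\tau+y)\right]}{1-y^2}\ge0 .$$
Thus $T(v)\le(0.3u,\,0.3u,\,1-u)$ with $u=10m/3<0.58$. The map $T$ is symmetric in its first and third arguments, so $T^2(v)\le T(\gamma(u))$. It remains to bound the orbits of the points $\gamma(u)$.

*Step 2: the range $0\le u\le0.2$.* Put $u'=2u-1.18u^2\in[0,0.4]$. Expanding the three components of
$$\Delta=(1-0.09u^2)\,\big[\gamma(u')-T(\gamma(u))\big]$$
gives
$$\begin{aligned}\Delta_x&=0.09u^3\,(1.2-1.34u),\\ \Delta_y&=0.6u^2\,(0.01+0.31u+0.0531u^2),\\ \Delta_z&=0.6u^2\,(0.21-1.034u+0.25958u^2+0.08496u^3-0.0250632u^4).\end{aligned}$$
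All three are nonnegative on $[0,0.2]$, so $T(\gamma(u))\le\gamma(u')$. The orbit therefore stays below points of the curve, either forever or until the parameter enters $[0.2,0.58]$.

*Step 3: four orbits.* The following table lists triples in units of $10^{-3}$. Each entry is an upper bound on $T$ applied to the entry above it, as substitution in Eq. (2) shows. We denote the triples in the first row by $p_1,\dots,p_4$.

| $u_1=0.2$ | $u_2=0.3$ | $u_3=0.42$ | $u_4=0.58$ |
|---|---|---|---|
| (808, 60, 65) | (706, 90, 101) | (596, 126, 148) | (432, 174, 215) |
| (660, 106, 121) | (513, 144, 182) | (384, 180, 257) | (241, 192, 359) |
| (456, 162, 215) | (303, 191, 295) | (221, 204, 373) | (195, 180, 399) |
| (262, 202, 333) | (186, 186, 397) | (197, 173, 426) | |
| (188, 182, 422) | | (228, 174, 357) | |
| (221, 165, 377) | | | |

The last entry of each column is at most $p_*=(0.228,0.19,0.4)$, and
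$$T(p_*)=\frac{(0.211984,\;0.1824,\;0.38)}{0.9639}\le p_* .$$
By monotonicity, $T^k(p_j)\le(0.808,0.204,0.426)$ for all $k$ and $j$.

*Step 4: the range $0.2\le u\le0.58$.* Each component of $T$ is a power series with nonnegative coefficients. Hölder's inequality therefore gives
$$T(p^\omega q^{1-\omega})\le T(p)^\omega\,T(q)^{1-\omega},\qquad0\le\omega\le1.\tag{A3}$$

Write $u\in[u_j,u_{j+1}]$ as $u=u_j^\omega u_{j+1}^{1-\omega}$. We claim that $\gamma(u)\le p_j^\omega p_{j+1}^{1-\omega}$. The second and third components of $\gamma$ are polynomials with nonnegative coefficients. For them, the claim follows from Hölder's inequality and $\gamma(u_j)\le p_j$.

For the first component, the arithmetic–geometric mean inequality gives $1-u\le g_j(u)$ for each of the monomials
$$g_1(u)=\Big(\frac{27}{256u}\Big)^{1/3},\qquad g_2(u)=\Big(\frac{4}{27u}\Big)^{1/2},\qquad g_3(u)=\frac1{4u}.$$
At the endpoints of the three intervals, we have
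$$g_1(0.2)\le0.808,\qquad g_1(0.3),\,g_2(0.3)\le0.706,$$
$$g_2(0.42),\,g_3(0.42)\le0.596,\qquad g_3(0.58)\le0.432 .$$
Since $g_j(u)=g_j(u_j)^\omega g_j(u_{j+1})^{1-\omega}$, the claim follows.

Iterating Eq. (A3) and using Step 3, we obtain $T^k(\gamma(u))\le(0.808,0.204,0.426)$ for all $k$. This lies below $(1,\tau,1)$. ∎

### 4. Proof of Result 2

The case $\theta=0$ is trivial. Otherwise write $v=rw$ with $|w|=\tau$. For $0\le r\le1$ and any triple $p$ whose iterates are defined, Eq. (2) shows that
$$T(rp)\le(r^2,r^2,r)\,T(p).$$
Applying $T$ once more gives $T^2(rp)\le r^2\,T^2(p)$. By induction and Lemma 1,
$$T^k(v)\le r^{\,2^{\lfloor k/2\rfloor}}\,T^k(w)\le r^{\,2^{\lfloor k/2\rfloor}}\,(1,\tau,1).$$
Result 1 gives $1-F_s\le|T^k(v)|^2$, and Eq. (4) follows.

For optimality, take the input $|e^{i\theta Y}\rangle$ with $\pi/8\le\theta<\pi/4$. It has the form that attains Eq. (3), with
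$$v=(0,\tan\theta,0),\qquad T(v)=(0,0,\tan2\theta),$$
$$T^k(v)=\big((\tan2\theta)^{2^{k-1}},0,0\big)\quad\text{for }k\ge2.$$
For $k\ge1$, the record with all outcomes 00 therefore has $F_s=1/[1+(\tan2\theta)^{2^k}]$. This equals $1/2$ for $\theta=\pi/8$. For $\theta>\pi/8$ it tends to zero, and the state tends to $|\Psi_{1,0}\rangle$. Since $F>1/2$, the twirled protocol converges to $|\Psi_{0,0}\rangle$ [10]. ∎

## Appendix B: Entanglement swapping

### 1. An inequality for $2\times2$ matrices

For $A\ne0$, the angle of the state $|A\rangle$ is given by
$$\cos^2\theta(A)=\frac{|\operatorname{tr}A|^2}{2\operatorname{tr}A^\dagger A}.$$

**Lemma 2.** *Let $A$ and $B$ be nonzero complex $2\times2$ matrices. If $AB\neq0$, then $\theta(AB)\le\theta(A)+\theta(B)$. If $\theta(A)+\theta(B)<\pi/2$, then $AB\ne0$.*

*Proof.* Put $\alpha=\theta(A)$ and $\beta=\theta(B)$. We may assume $\alpha+\beta<\pi/2$, as the statement is trivial otherwise. Let $c=\cos(\alpha+\beta)>0$ and $h=\sin\alpha\sin\beta$. After multiplying $A$ and $B$ by scalars, we can write
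$$A=\cos\alpha\,\mathbb 1+\sin\alpha\,(\mathbf p+i\mathbf p')\cdot\boldsymbol\sigma,\qquad B=\cos\beta\,\mathbb 1+\sin\beta\,(\mathbf q+i\mathbf q')\cdot\boldsymbol\sigma ,$$
with real vectors satisfying $|\mathbf p|^2+|\mathbf p'|^2=|\mathbf q|^2+|\mathbf q'|^2=1$. Then
$$\tfrac12\operatorname{Re}\operatorname{tr}AB=c+h\,(1+\mathbf p\cdot\mathbf q-\mathbf p'\cdot\mathbf q')=c+\tfrac h2\big(|\mathbf p+\mathbf q|^2+|\mathbf p'-\mathbf q'|^2\big).\tag{B1}$$
In particular, $AB\ne0$.

To control the norm of $AB$, define two linear maps on $\mathbb R^3$ by
$$L_A\mathbf r=\cos\alpha\,\mathbf r+\sin\alpha\,\mathbf p'\times\mathbf r,\qquad L_B\mathbf r=\cos\beta\,\mathbf r+\sin\beta\,\mathbf q'\times\mathbf r .$$
The Pauli multiplication rule gives
$$A^\dagger A=\mathbb 1+2\sin\alpha\,(L_A\mathbf p)\cdot\boldsymbol\sigma,\qquad BB^\dagger=\mathbb 1+2\sin\beta\,(L_B^{T}\mathbf q)\cdot\boldsymbol\sigma .$$
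With $L=L_BL_A$, it follows that
$$\tfrac12\operatorname{tr}\big[(AB)^\dagger AB\big]=1+4h\,\mathbf q\cdot L\mathbf p.\tag{B2}$$

The map $L_A$ is a contraction, because $\mathbf p'\times\mathbf r$ is orthogonal to $\mathbf r$ and has norm at most $|\mathbf r|$. The same holds for $L_B$, and hence for $L$. Moreover,
$$\mathbf p\cdot L\mathbf p=\cos\alpha\cos\beta\,|\mathbf p|^2-h\,(\mathbf q'\times\mathbf p)\cdot(\mathbf p'\times\mathbf p)\ge c\,|\mathbf p|^2 .$$
Writing $\mathbf q=(\mathbf p+\mathbf q)-\mathbf p$, we obtain
$$4c\,\mathbf q\cdot L\mathbf p\le4c\,|\mathbf p+\mathbf q|\,|\mathbf p|-4c^2|\mathbf p|^2\le|\mathbf p+\mathbf q|^2.\tag{B3}$$
Equations (B1)–(B3) now give
$$\big|\tfrac12\operatorname{tr}AB\big|^2\ge c^2+ch\,|\mathbf p+\mathbf q|^2\ge c^2\,(1+4h\,\mathbf q\cdot L\mathbf p)=\tfrac{c^2}{2}\operatorname{tr}\big[(AB)^\dagger AB\big].$$
This is the claim $\cos\theta(AB)\ge c$. ∎

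The lemma is special to qubits. In dimension $d$, the angle is defined by $\cos^2\theta(A)=|\operatorname{tr}A|^2/(d\operatorname{tr}A^\dagger A)$. For $A=\operatorname{diag}(1,\dots,1,e^\xi)$ with $\xi>0$, it equals $f(\xi)-f(0)$, where $f(\xi)=\arctan(e^\xi/\sqrt{d-1})$. For $d\ge3$, the function $f$ is strictly convex near 0. Hence $\theta(A^2)>2\theta(A)$ for small $\xi$.

### 2. Reduction to matrix products

*Every state of fidelity $F$ is a mixture of pure states of fidelity exactly $F$.* To see this, write $\rho=RR^\dagger$. The matrix
$$H=R^\dagger\big(|\Psi_{0,0}\rangle\langle\Psi_{0,0}|-F\mathbb 1\big)R$$
is Hermitian and traceless. It therefore has zero diagonal in some orthonormal basis $\{f_j\}$ [16], for instance the Fourier transform of its eigenbasis. The nonzero vectors $Rf_j$ give the required decomposition. The same argument applies to a POVM element, with the reported Bell state as reference.

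Projecting the two middle qubits of $|A\rangle|B\rangle$ onto $|D\rangle$ leaves $\frac12|A\bar DB\rangle$, where the bar denotes complex conjugation. The Bell state $|\Psi_{i,j}\rangle$ equals $|P\rangle$ for the real orthogonal matrix $P=Z^jX^i$.

Now take pure links $|A_k\rangle$ and rank-one POVM elements $|D_k\rangle\langle D_k|$ that report the outcomes $P_k$. Put $G_k=\bar D_kP_k^{-1}$ and $G_N=\mathbb 1$. Then $\theta(G_k)$ is the angle of the $k$th POVM element. Let $Q_1=\mathbb 1$ and $Q_k=P_1\cdots P_{k-1}$. The Pauli correction multiplies the output matrix on the right by $Q_N^{-1}$. The corrected output is thus proportional to the ordered product
$$\prod_{k=1}^N\big(Q_kA_kQ_k^{-1}\big)\big(Q_kG_kQ_k^{-1}\big).\tag{B4}$$
Conjugation by $Q_k$ changes neither angles nor Bell weights.

### 3. Proof of Result 3

The unnormalized output is linear in each link and each POVM element. By the decomposition above, it is a positive combination of pure outputs (B4) whose factors have the prescribed angles. Its fidelity is a weighted average of their fidelities. It therefore suffices to prove Eq. (5) for a nonzero product $B=B_1\cdots B_n$.

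The upper bound follows from Lemma 2 by induction. For the lower bound, assume first that all factors are invertible. The inverse of $a\mathbb 1+\mathbf a\cdot\boldsymbol\sigma$ is proportional to $a\mathbb 1-\mathbf a\cdot\boldsymbol\sigma$, so inversion preserves the angle. Applying Lemma 2 to
$$B_j=B_{j-1}^{-1}\cdots B_1^{-1}\,B\,B_n^{-1}\cdots B_{j+1}^{-1}$$
gives $\theta(B_j)\le\theta(B)+\Theta-\theta(B_j)$. Singular factors are covered by continuity, since $B\ne0$.

To attain all values, consider two matrices in $SU(2)$ with angles $\alpha$ and $\beta$ and rotation axes enclosing an angle $\phi$. Their product has
$$\cos\theta=|\cos\alpha\cos\beta-\sin\alpha\sin\beta\cos\phi| .$$
As $\phi$ varies, $\theta$ covers $[\,|\alpha-\beta|,\min\{\alpha+\beta,\pi/2\}]$. Start with the factor of angle $\theta_{\max}$ and attach its neighbors one at a time. Each new factor of angle $\beta\le\theta_{\max}$ extends the reachable interval by $\beta$ at both ends, within $[0,\pi/2]$. This gives the whole interval (5).

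Finally, for prescribed Bell weights, the matrix
$$U=\sqrt{\lambda_0}\,\mathbb 1+i\big(\sqrt{\lambda_x}\,X+\sqrt{\lambda_y}\,Y+\sqrt{\lambda_z}\,Z\big)$$
is unitary, and both $|U\rangle$ and $|U^\dagger\rangle$ have these weights. Consider the record with all outcomes $(0,0)$. The links $|U\rangle$ give $F_s=\cos^2(N\theta)$. For even $N$, alternating $|U\rangle$ and $|U^\dagger\rangle$ gives $F_s=1$. Using a mixture of the two states for every second link interpolates continuously between these values. ∎

### 4. Proof of Result 4

Put $t=\sqrt{\varepsilon/(1-\varepsilon)}<1$ and $\kappa=(1+t)/(1-t)$. We write $\mathrm{Ad}_K$ for the map $\omega\mapsto K\omega K^\dagger$, and identify an unnormalized state $\sum_j|A_j\rangle\langle A_j|$ with the map $\sum_j\mathrm{Ad}_{A_j}$. By Eq. (B4), swapping composes these maps. The conjugations by $Q_k$ can be absorbed into the links.

*Lower bound.* Let $\rho$ be a link of fidelity $F\ge1-\varepsilon$, and define $|K\rangle=\rho|\Psi_{0,0}\rangle/F$. Then $K=\mathbb 1+\mathbf a\cdot\boldsymbol\sigma$ for some $\mathbf a\in\mathbb C^3$. By the Cauchy–Schwarz inequality, $\rho/F-|K\rangle\langle K|$ is positive semidefinite. Hence $\rho/F$ corresponds to a map
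$$\Lambda=\mathrm{Ad}_K+\sum_j\mathrm{Ad}_{E_j},\qquad|\mathbf a|^2+\tfrac12\sum_j\operatorname{tr}E_j^\dagger E_j=\frac1F-1\le t^2 .$$

The singular values $s_1\ge s_2$ of $K$ satisfy
$$s_1^2+s_2^2=2(1+|\mathbf a|^2),\qquad s_1s_2=|1-\mathbf a\cdot\mathbf a|\ge1-|\mathbf a|^2 .$$
It follows that $s_1+s_2\ge2$ and $s_1-s_2\le2t$. In operator norm, therefore,
$$\|K^{-1}\|\le\frac1{1-t},\qquad\|K\|\,\|K^{-1}\|\le\kappa.\tag{B5}$$

We now remove the operators $K_k$ of all links by local filters. Let $m=\lfloor N/2\rfloor$, and define $W_0,\dots,W_N$ by $W_m=\mathbb 1$ and $W_k=W_{k-1}K_k$. Then $\|W_k\|\,\|W_k^{-1}\|\le\kappa^{|k-m|}$, and
$$\mathrm{Ad}_{W_0}\,\Lambda_1\cdots\Lambda_N\,\mathrm{Ad}_{W_N^{-1}}=(\mathrm{id}+\mathcal R_1)\cdots(\mathrm{id}+\mathcal R_N).\tag{B6}$$
Here $\mathcal R_k$ has the Kraus operators
$$W_{k-1}E_{k,j}W_k^{-1}=W_{k-1}\,E_{k,j}K_k^{-1}\,W_{k-1}^{-1}=W_k\,K_k^{-1}E_{k,j}\,W_k^{-1}.$$

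Let $n_k=\min\{|k-m|,|k-1-m|\}$. By Eq. (B5), $\mathcal R_k\otimes\mathrm{id}$ multiplies the trace of a positive operator by at most
$$r_k=\frac{2t^2\kappa^{2n_k}}{(1-t)^2}.$$
The numbers $n_k$ lie in $\{0,\dots,\lceil N/2\rceil-1\}$, and each value occurs at most twice. Since $\kappa^2-1=4t/(1-t)^2$, summing the geometric series gives $\sum_kr_k\le t\kappa^{N+1}$.

The state corresponding to Eq. (B6) thus has trace at most $\exp(t\kappa^{N+1})$. Its overlap with $|\Psi_{0,0}\rangle$ is at least 1, because the identity term contributes 1 and all other terms are positive. If $t\kappa^{N+1}<\ln2$, its fidelity exceeds $1/2$, and it is entangled [17]. It arises from the actual output by the local operator $W_0\otimes(W_N^{-1})^T$, so the output is entangled as well. Therefore
$$N_{\rm sep}\ge\frac{\ln(1/t)+\ln\ln2}{\ln\kappa}-1=(1+o(1))\,\frac{\ln(1/t)}{2t}.\tag{B7}$$

*Upper bound.* Take identical links
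$$\rho\propto|\psi\rangle\langle\psi|+b\,\big(|01\rangle\langle01|+|10\rangle\langle10|\big),\qquad|\psi\rangle=(1+a)|00\rangle+(1-a)|11\rangle,\tag{B8}$$
with $a,b>0$ and $a^2+b=t^2$. Their fidelity is $1/(1+t^2)=1-\varepsilon$. Up to normalization, the corresponding map multiplies $|0\rangle\langle1|$ by $1-a^2$ and acts on the populations by
$$S=\begin{pmatrix}(1+a)^2&b\\ b&(1-a)^2\end{pmatrix}.$$
When all outcomes are $(0,0)$, the output is proportional to
$$\sum_{i,j}(S^N)_{ij}\,|ij\rangle\langle ij|+(1-a^2)^N\big(|00\rangle\langle11|+|11\rangle\langle00|\big).$$

A two-qubit state is separable if and only if its partial transpose is positive [18]. Here this means $(S^N)_{01}\ge(1-a^2)^N$. Keeping only the terms of $S^N$ that are linear in $b$, we find
$$\frac{(S^N)_{01}}{(1-a^2)^N}\ge b\,\frac{(1+a)^{2N}-(1-a)^{2N}}{4a\,(1-a^2)^N}\ge\frac b{2a}\sinh(2Na).$$
The output is therefore separable once $N\ge\operatorname{arsinh}(2a/b)/(2a)$. For $b=t^2/\ln(1/t)$, this length is $(1+o(1))\ln(1/t)/(2t)$, which matches Eq. (B7). Since $t=(1+o(1))\sqrt\varepsilon$, Eq. (6) follows. ∎

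### 5. Analyzers that herald two Bell states

Suppose that only the outcomes $(0,0)$ and $(0,1)$ are heralded. Then every $Q_k$ in Eq. (B4) is $\mathbb 1$ or $Z$. The link $|e^{i\theta Z}\rangle$ and the link (B8) are both invariant under this conjugation. All heralded records then give the same extreme state.

If only $(1,0)$ and $(1,1)$ are heralded, $Q_k$ contains a factor $X$ exactly when $k$ is even. The same conclusion holds after conjugating every second link by $X\otimes X$, which leaves its Bell weights unchanged.

## Appendix C: Quantum repeaters

### 1. Proof of Result 5

We first show that angles are subadditive under every element of the protocol. For swapping, this is Result 3.

A single-qubit channel multiplies the matrix of a pair by its Kraus operators on the left, or by their transposes on the right. The decomposition of Appendix B 2, applied to its Choi state, gives Kraus operators that all have the angle of the channel. By Lemma 2, the channel increases the angle of a pair by at most $\eta$.

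For a DEJMPS step, let the input angles satisfy $\theta_1+\theta_2<\pi/2$. Put $t_i=\tan\theta_i$ and $R_i=(x_i^2+z_i^2)^{1/2}$, so that $t_i^2=y_i^2+R_i^2$ and $R_1R_2\le t_1t_2<1$. Equation (A2) and the Cauchy–Schwarz inequality give $\|c_0\|\ge1-t_1t_2$ and
$$\begin{aligned}\|c_x\|^2+\|c_y\|^2+\|c_z\|^2&\le2R_1^2R_2^2+(y_1+y_2)^2\\&\le(R_1+R_2)^2+(y_1+y_2)^2\le(t_1+t_2)^2 .\end{aligned}$$
By the addition formula for the tangent, the output angle is at most $\theta_1+\theta_2$. For $\theta_1+\theta_2\ge\pi/2$ this bound is trivial.

The chain contains $2N$ initial pairs, $4N$ channels before purification, and $2(N-1)$ channels before swapping. Hence $\theta_s\le\Theta$.

For equality, take the inputs $|e^{i\theta Y}\rangle$ and the noise $e^{i\eta Y}\otimes e^{-i\eta Y}$ on each pair before purification. By Eq. (A1), the outcome 00 gives the link $|e^{i(2\theta+4\eta)Z}\rangle$. Apply $e^{i\eta Z}$ to each qubit that enters a Bell measurement. When all outcomes are $(0,0)$, the output is $|e^{i\Theta Z}\rangle$. ∎

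### 2. Proof of Result 6

*Effect of a channel on the amplitudes.* A channel has a dilation $\sum_\nu\sigma_\nu\otimes f_\nu$, where the numbers $\|f_\nu\|^2$ are the Bell weights of its Choi state. Let $e$ denote its amplitudes. Apply it to either qubit of a pair with amplitudes $v$, and use the triangle inequality as in Eq. (A2). If $e\cdot v<1$, the new amplitudes obey
$$v_y'\le\frac{v_y+e_y+e_xv_z+e_zv_x}{1-e\cdot v},\tag{C1}$$
together with the cyclic permutations of this inequality.

*One level.* Suppose that all pairs of the previous level have angle at most $\vartheta$, for every record, and put $\delta=\vartheta+\eta$. The following estimates hold with absolute constants whenever $\delta$ is below an absolute constant $\delta_0$.

1. By Appendix C 1, the pairs entering the first purification round have angle at most $2\vartheta+4\eta\le4\delta$, including all noise up to that point.
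2. By Eq. (A2), the amplitudes after this round are $(O(\delta^2),O(\delta^2),O(\delta))$.
3. Let $e_1,\dots,e_4\le\tan\eta$ be the $y$ amplitudes of the four channels that precede the second round. By Eq. (C1), the two pairs enter this round with $y$ amplitudes at most $e_1+e_2+O(\delta^2)$ and $e_3+e_4+O(\delta^2)$. Their other amplitudes are $O(\delta)$.
4. By Eq. (A2), the output has $x$ and $y$ amplitudes $O(\delta^2)$, and $z$ amplitude at most $\sum_je_j+O(\delta^2)$.

For every record, we conclude that
$$\tan\theta_s\le\sum_{j=1}^4e_j+O(\delta^2),\qquad\text{and hence}\qquad\theta_s\le4\eta+C_0\delta^2\tag{C2}$$
with an absolute constant $C_0$. The same estimates hold if the swap is omitted.

*Induction over levels.* Choose $\theta_*$ such that $7\theta_*\le\min\{\delta_0,1/(6C_0)\}$. Equation (7) holds at level 0. If it holds at level $\ell-1$, then $\delta\le6\eta+2^{1-\ell}\theta_0\le7\theta_*$. Equation (C2) gives
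$$\theta_s\le4\eta+\delta/6\le5\eta+2^{-\ell}\theta_0 ,$$
which proves Eq. (7).

*Comparison with the PTA.* If $2^{-\ell}\theta_0\le\eta$, then $\delta\le8\eta$ at the last level. Equation (C2) and the Cauchy–Schwarz inequality yield
$$1-F_s\le\Big(\sum_je_j\Big)^2+O(\eta^3)\le4\sum_je_j^2+O(\eta^3).\tag{C3}$$

The twirled model satisfies the same hypotheses, so its last two pairs have infidelity $O(\eta^2)$ before the final four channels act. Consider the event that both pairs are free of errors, channel $j$ applies $Y$, and the other three channels apply the identity. It has probability $e_j^2\,(1-O(\eta^2))$. By Eq. (A1), it always passes the last purification step and leaves a $Z$ error. The four events are disjoint, and conditioning on success only increases their probability. Therefore
$$1-F_{\rm PTA}\ge\sum_je_j^2-O(\eta^4).$$
Together with Eq. (C3), this proves Eq. (8).

*Optimality.* Let everything be perfect, except that $e^{i\eta Y}\otimes e^{-i\eta Y}$ acts on both pairs before the last round. The outcome 00 then gives
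$$1-F_s=\sin^24\eta=16\eta^2+O(\eta^4).$$
In the twirled model, each pair has a $Y$ error with probability $q=2\sin^2\eta\cos^2\eta$. Thus
$$1-F_{\rm PTA}=2q(1-q)=4\eta^2+O(\eta^4),$$
and the ratio of the two infidelities tends to 4. ∎

### 3. Stability of the purification threshold

Fix Bell weights with $F>\cos^2(\pi/8)$. By Appendix A 4, there is a $k$ with $|T^k(v)|<\theta_*/2$, and all $y$ components along the orbit are at most $\tau<1$.

Alternating Eq. (C1), with $e$ replaced by its upper bound $(\tan\eta,\tan\eta,\tan\eta)$, and Eq. (A2) bounds the amplitudes after $k$ noisy rounds, uniformly over channels and records. This bound is continuous in $\eta$ and equals $T^k(v)$ at $\eta=0$. For sufficiently small $\eta$, every record therefore has angle at most $\theta_*$ after $k$ rounds. Result 6, with the swaps omitted, then gives $\theta_s\le5\eta+2^{-\ell}\theta_*$ after $k+2\ell$ rounds. By Appendix C 1, one further round leaves an angle of at most $2\theta_s+4\eta$. Hence $\limsup(1-F_s)=O(\eta^2)$ along every sequence of records. ∎
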